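\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Av}{\mathbb{E}}

\begin{document}

\title{On the best possible security of arbitrated quantum signature schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chong et al.\ [arXiv:1105.1232] pointed out that two arbitrated quantum
signature (AQS) schemes suffer from a deniable dilemma and from Trojan-horse
attacks, and asked how to repair them. Since then, schemes have been attacked
and patched one at a time. This work extends both problems to general AQS
schemes, whatever encryption they use, and determines the smallest achievable
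forgery probability. Suppose the signatory has $m$ copies of an unknown
$n$-qubit message and the receiver obtains one. Then in every correct scheme
the receiver can flip a qubit and win the arbitration with probability at least
$1/m$. Moreover, holding this probability to $f$ requires a signature of at
least $n\log_2(1/f)-2.45n$ qubits, however many copies are available. A scheme
is then proposed and proved to be free from the dilemma and from the signatory's
disavowal, even if Trojan horses reveal the settings of all quantum devices. Up
to an error exponentially small in a parameter $s$, it attains the optimal
forgery probability for every substituted message. Its signature has fewer than
$n\log_2 m+6s$ qubits, and its arbitrator keeps only a classical record.
\end{abstract}

\section{Introduction}

A quantum signature is meant to bind a quantum message to its sender. This
cannot be done with public verification \cite{Bar2002,Ala2021}. In an arbitrated
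quantum signature (AQS) scheme \cite{Zen2002,Li2009}, the signatory, Alice, and
the receiver, Bob, therefore rely on a trusted arbitrator, Trent. Two properties
are expected:
\begin{enumerate}
\item Unforgeability: Trent does not attribute to Alice a message that she did
not sign.
\item Undeniability: Alice cannot disown a message that she signed, and Bob
cannot claim that a delivery failed when it did not.
\end{enumerate}

Zou and Qiu \cite{Zou2010} introduced a public board to obtain the second
property. However, Chong et al.\ \cite{Cho2011,Hwa2012} found two problems in
the resulting schemes. The first is the \emph{deniable dilemma}: when Bob reports
a failure, Trent cannot tell whether Bob, Alice or an eavesdropper, Eve, caused
it. The second is that Trojan-horse photons, which pick up the operations applied
by Bob's device, reveal his key. They left the repair of the schemes open.

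After that, Gao et al.\ \cite{Gao2011} and Choi et al.\ \cite{Choi2011} forged
signatures by exploiting the quantum one-time pad, and Sun et al.\ \cite{Sun2011}
gave a further attack on Bob's key. Kim et al.\ \cite{Kim2015,Kim2017} studied
which encryption operators leave some messages forgeable. Li et al.\
\cite{Li2013} outlined a framework based on quantum authentication, with an
informal security argument. Most recently, Jacqmin and Li\'enardy \cite{Jac2026}
attacked four later schemes. These attacks concern particular schemes or families
of ciphers, so they do not say how secure an AQS scheme can be. In particular,
comparing unknown states is never error-free, which lets some forgeries through
\cite{Cur2008}. How to cope with this, when Bob changes only a few qubits, is an
open question of \cite{Gao2011}.

This study proves four limits that hold for any cipher and any number of rounds,
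and gives a scheme that reaches or approaches each of them.
\begin{description}
\item[\textmd{(1)}] The dilemma is unavoidable unless Bob holds at least $n$
qubits before an $n$-qubit message is signed (Theorem~\ref{thm:dilemma}).
\item[\textmd{(2)}] If Alice and Trent keep only classical records, then learning
the settings and the outcomes of the quantum devices lets Bob forge every message
with certainty (Theorem~\ref{thm:trojan}).
\item[\textmd{(3)}] Every substituted message is upheld with at least an explicit
probability, which depends on the numbers of copies but not on the scheme
(Theorem~\ref{thm:forgery}).
\item[\textmd{(4)}] Holding the forgery probability of each single qubit to $f$
requires $n\log_2(1/f)-O(n)$ signature qubits (Theorem~\ref{thm:length}).
\item[\textmd{(5)}] One scheme removes the dilemma, withstands the leakage of all
settings and of all outcomes but one string, attains the bound in (3), and
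attains the leading term in (4) (Theorem~\ref{thm:scheme}).
\end{description}
To the best of our knowledge, neither these limits nor an AQS scheme with a
proof of optimality has been given before.

Several tools come from earlier work. The symmetric-subspace test is known to be
the best one-sided comparison of \emph{plain copies} of states
\cite{Kad2008,Cha2018}. What is added here is that no signing protocol does
better, and that the same value can be reached when the forger himself stores the
reference copies. Theorem~\ref{thm:length} is related to bounds on the program
size of programmable devices \cite{Per2006,Yan2020,Sch2024}, and shares with
\cite{Yan2020} the idea of bounding the Holevo information of the program.
Teleportation over tested Bell states has been used against Trojan horses
\cite{Lo1999}, for authentication \cite{Bar2002}, and to settle who dropped a
quantum message in multiparty computation \cite{Alo2021,Chu2022}. The signature
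is protected by a Pauli manipulation detection code, a notion due to Bergamaschi
\cite{Ber2024}.

Section 2 describes AQS schemes in general form, and Section 3 proves the four
limits. Section 4 presents the proposed scheme, whose security is analyzed in
Section 5. Section 6 gives the conclusions.

\section{Review of AQS schemes}

As in \cite{Zou2010}, the message is an unknown product state
$\ket{P}=\ket{P_1}\otimes\dots\otimes\ket{P_n}$ of $n$ qubits. Write
$P=\ket{P}\!\bra{P}$. A \emph{random} message has independent Haar-random qubits,
and $\Av$ denotes the average over it. Logarithms are to base 2. Standard facts
of quantum information theory are used as in \cite{Wil2017}.

Let $\cH_j$ be the span of all vectors $\ket{P}^{\otimes j}$. It is the tensor
product, over the $n$ positions, of the symmetric subspaces of $j$ qubits. Its
projector $\Pi_j$ averages, separately at each position, over all permutations of
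the $j$ copies, and
\begin{equation}\label{eq:sym}
\dim\cH_j=(j+1)^n,\qquad \Av\,P^{\otimes j}=\frac{\Pi_j}{(j+1)^n}.
\end{equation}

The parties have a public board, on which classical posts are authenticated and
cannot be blocked. Eve controls the quantum channels. Trent is honest, local
devices are noiseless, and all registers are finite-dimensional. For
$1\le\ell<m$, an \emph{$(m,\ell)$-scheme} has the following form.

\begin{description}
\item[Initializing phase:] The parties set up any keys and entanglement,
independently of the message.
\item[Signing and verification phases:] Alice receives $m$ copies of $\ket{P}$,
and the parties run any finite protocol. Trent either announces ``delivered'' or
names the party responsible for a failure. On delivery, Bob has a \emph{message
register} $M$ for $\ell$ copies. Everything else that the parties keep, including
the signature and the board, is the \emph{evidence} $E$.
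\item[Arbitration phase:] If Alice disowns the message, Bob hands $M$ to Trent.
The parties run any protocol, after which Trent upholds or dismisses the claim.
When followed honestly, this phase is a measurement $\{\Lambda,I-\Lambda\}$ on
$ME$, where $\Lambda$ means ``upheld''.
\end{description}

The scheme is \emph{correct} if, for every $P$, an honest and undisturbed run
leaves $M$ in the state $P^{\otimes\ell}$ and the claim is upheld with certainty.
The schemes of \cite{Zou2010} are correct $(3,1)$-schemes. Larger values of $m$
and $\ell$ cover schemes that repeat the swap test, as in \cite{Kim2015}.
Throughout, $k=m-\ell$.

\section{Problems common to all schemes}

This section first extends the two problems of \cite{Cho2011}. It then turns to
forgery and to the length of the signature.

\subsection{The deniable dilemma}

Consider a random message and the following two cases, both starting after an
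honest initializing phase.
\begin{enumerate}
\item Eve replaces every qubit sent to or from Bob by $\ket{0}$, and the three
parties are honest. Trent is right if he names Eve. He is also right if he
announces ``delivered'' and the first copy in $M$ passes the test $\{P,I-P\}$.
Otherwise he is wrong.
\item Eve is absent. Bob makes the same replacements himself and otherwise
follows the protocol. Trent is wrong if he names Eve.
\end{enumerate}

\begin{theorem}\label{thm:dilemma}
Suppose that Bob ends the initializing phase of an $(m,\ell)$-scheme with $g$
qubits and any amount of classical data. Then in one of the two cases Trent is
wrong with probability at least
\[
\frac12\left[1-2^{g}\left(\frac{m+1}{m+2}\right)^{n}\right].
\]
Furthermore, if he is right with certainty in both cases, then $g\ge n$.
\end{theorem}

\begin{proof}
Trent sees the same thing in both cases, so he names Eve with the same
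probability $p$. Let $F$ be the probability, in case 1, that he announces
``delivered'' and the copy passes. His two probabilities of being right add up to
at most $(p+F)+(1-p)=1+F$. It remains to bound $F$.

The initial state is a mixture of pure states of Schmidt rank at most $2^g$
between Bob and the others, and afterwards only classical data cross this cut.
Hence, on the event ``delivered'', the map from $\cH_m$ to Bob's first copy has
Kraus operators $B_a$ of rank at most $2^g$, with $\sum_aB_a^\dagger B_a\le I$.
Write the singular value decomposition as $B_a=\sum_b\ket{u_{ab}}\!\bra{v_{ab}}$,
with at most $2^g$ terms. By the Cauchy--Schwarz inequality and \eqref{eq:sym},
\begin{align*}
F&=\sum_a\Av\left|\bra{P}B_a\ket{P}^{\otimes m}\right|^2
\le 2^g\sum_{a,b}\frac{\bra{u_{ab},v_{ab}}\Pi_{m+1}\ket{u_{ab},v_{ab}}}{(m+2)^n}\\
&\le\frac{2^g}{(m+2)^n}\sum_a\tr B_a^\dagger B_a
\le 2^g\left(\frac{m+1}{m+2}\right)^n .
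\end{align*}

If Trent is always right, then $F=1$. Thus $B_a\ket{P}^{\otimes m}$ is a multiple
of $\ket{P}$ for all $a$ and, by continuity, for all $P$. For some $a$ this
multiple is nonzero on an open set of messages. Such a set spans
$\mathbb{C}^{2^n}$, so $2^g\ge\operatorname{rank}B_a=2^n$.
\end{proof}

Accordingly, the second scheme of \cite{Zou2010}, which shares only classical keys
in advance, cannot be repaired by any change of cipher or any use of the board.
For $m=3$ and $g=0$, Trent errs with probability at least $(1-0.8^n)/2$.

\subsection{The Trojan-horse attack}

Regard each party as a classical controller that drives quantum devices. The
controller chooses an operation, called a \emph{setting}, and may get back a
measurement \emph{outcome}. The attack of \cite{Cho2011} reads the settings of one
device. The next theorem concerns the worst case, in which all devices are read.

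\begin{theorem}\label{thm:trojan}
Suppose that a correct $(m,\ell)$-scheme leaves no qubits with Alice or Trent
after the verification phase. Suppose also that Bob learns the list $\tau$ of all
settings and outcomes up to that time. Then, for any message $Q$, he can have
$Q^{\otimes\ell}$ upheld with probability 1. This holds even if the parties have
further classical keys that he never learns.
\end{theorem}

\begin{proof}
Bob is honest until the arbitration. Let $c$ denote all classical data of the
run, including keys, coins and $\tau$. The unnormalized state of Bob's qubits that
goes with $c$ is $w(c)\,\mathcal{N}_\tau(P^{\otimes m})$. Here $w(c)$ is the
probability of the keys and coins, and $\mathcal{N}_\tau$ is a completely positive
map determined by $\tau$. Neither depends on $P$. Given $c$, Trent upholds the
claim according to an operator $\Lambda_c$ on Bob's qubits.

The function $Q\mapsto\tr\mathcal{N}_\tau(Q^{\otimes m})$ is a polynomial in the
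Bloch vectors of $Q$, and it is nonzero at $P$. It is therefore nonzero on a dense
set of messages. For $Q$ in this set, the same data $c$ occur with positive
probability in an honest run on $Q$. By correctness, the state
\[
\rho_{Q,\tau}=\mathcal{N}_\tau(Q^{\otimes m})\big/\tr\mathcal{N}_\tau(Q^{\otimes m})
\]
has $Q^{\otimes\ell}$ in $M$ and satisfies $\tr\Lambda_c\rho_{Q,\tau}=1$. For any
other $Q$, let $\rho_{Q,\tau}$ be a limit point of these states along a sequence
tending to $Q$. Both properties pass to the limit. Since $\rho_{Q,\tau}$ depends
only on $Q$ and $\tau$, Bob can prepare it and use it in place of his qubits.
\end{proof}

In the schemes of \cite{Zou2010}, and in variants that only change the unitary
cipher, every outcome of an honest run is either fixed or told to Bob. Leaked
settings are then enough for a total break. A scheme with classical records can
survive such leakage only if some outcome stays secret.

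\subsection{The substitution forgery}

Bob can always set the true message aside, put another state $\omega$ into $M$,
and follow the arbitration honestly. Define the operator
\[
\Gamma_P=\big(I\otimes\bra{P}^{\otimes k}\big)\,\Pi_m\,\big(I\otimes\ket{P}^{\otimes k}\big)
\]
on $M$. For a message $Q$, let $F_i=|\langle P_i|Q_i\rangle|^2$. Then
\begin{equation}\label{eq:phi}
\tr\Gamma_PQ^{\otimes\ell}=\prod_{i=1}^n\varphi_{\ell,k}(F_i),\qquad
\varphi_{\ell,k}(F)=\binom{\ell+k}{\ell}^{-1}\sum_{j\ge0}\binom{\ell}{j}\binom{k}{j}F^j .
\end{equation}
Indeed, a fraction $\binom{\ell}{j}\binom{k}{j}/\binom{\ell+k}{\ell}$ of the
permutations move exactly $j$ copies of $Q_i$ to places held by $P_i$, and each of
them contributes $F_i^j$.

\begin{theorem}\label{thm:forgery}
(a) In every correct $(m,\ell)$-scheme, for all $P$ and $\omega$, the substituted
state $\omega$ is upheld with probability at least $\tr\Gamma_P\omega$.

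(b) Instead of correctness, assume only that for a random $P$ the state
$P^{\otimes\ell}$, presented with the evidence, is upheld with probability at
least $1-\varepsilon$. Then for any $F_1,\dots,F_n\in[0,1]$ there are $P$ and $Q$
with these fidelities such that $Q^{\otimes\ell}$ is upheld with probability at
least $(1-\varepsilon)\prod_i\varphi_{\ell,m}(F_i)$.
\end{theorem}

\begin{proof}
(a) Purify all keys, coins and measurements, and let $\Lambda$ act trivially on
the purifying registers. The honest run is then an isometry. By correctness it
maps $\ket{P}^{\otimes m}$ to $\ket{P}^{\otimes\ell}\ket{e_P}$, where $\ket{e_P}$
is continuous in $\ket{P}$. Inner products are preserved, so
\[
\langle e_P|e_{P'}\rangle=\langle P|P'\rangle^{k}
\]
whenever $\langle P|P'\rangle\ne0$, and by continuity always. Hence there is an
isometry $U$ on $\cH_k$ with $\ket{e_P}=U\ket{P}^{\otimes k}$. In other words, all
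the evidence together amounts to $k$ plain copies.

Put $\Lambda'=(I\otimes U)^\dagger\Lambda(I\otimes U)$, so that
$0\le\Lambda'\le I$. By correctness, $\Lambda'$ has expectation 1 in each
$\ket{P}^{\otimes m}$ and therefore fixes it. These vectors span $\cH_m$, so
$\Lambda'\ge\Pi_m$. The claim is thus upheld with probability
$\tr\Lambda'(\omega\otimes P^{\otimes k})\ge\tr\Gamma_P\omega$.

(b) The evidence is the output of a channel on $P^{\otimes m}$. So the probability
in question is $\tr\Lambda''(Q^{\otimes\ell}\otimes P^{\otimes m})$ for some
$\Lambda''\ge0$ on $\cH_\ell\otimes\cH_m$. Fix a pair $(P,Q)$ with the given
fidelities and rotate both by a common random element of $SU(2)^n$. On average,
this replaces $\Lambda''$ by its twirl. By the Clebsch--Gordan rule,
$\cH_\ell\otimes\cH_m$ is multiplicity-free. By Schur's lemma, the twirl is then a
nonnegative combination of the projectors onto the irreducible components. One of
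them is $\Pi_{\ell+m}$, and its coefficient is the probability of upholding the
true message. The twirl is therefore at least $(1-\varepsilon)\Pi_{\ell+m}$. Now
apply \eqref{eq:phi} with $m$ in place of $k$, and choose a rotation that reaches
the average.
\end{proof}

For $\ell=1$ we have $\varphi_{1,m-1}(F)=[1+(m-1)F]/m$. Replacing one qubit by the
orthogonal state thus succeeds with probability at least $1/m$. Consequently, no
correct three-copy scheme, however long its keys are, has a forgery probability
below $1/3$. By part (b), a small error in correctness still leaves about $1/4$.

\subsection{The length of the signature}

Classically, a short hash of the message is enough to detect any change, and Gao
et al.\ \cite{Gao2011} asked whether something similar is feasible for quantum
messages. The next theorem rules this out for correct schemes. Its proof does not
use $m$, so it applies even if the evidence is prepared from a full classical
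description of $P$.

\begin{theorem}\label{thm:length}
Consider a correct scheme with $\ell=1$. Let the evidence used in the arbitration
consist of classical data independent of $P$ and of $N$ further qubits, where
bits that depend on $P$ count as qubits. Let $0<f\le1$. Suppose that, for each
$i$, replacing $P_i$ by the orthogonal state $P_i^\perp$ is upheld with
probability at most $f$ for a random $P$. Then for every integer $j\ge1$,
\begin{equation}\label{eq:length}
N\ge n\left[\log(j+1)-1-(j-1)\log(1+f)\right].
\end{equation}
In particular, $N\ge n\log\frac{1}{2ef}$ and $N\ge n\log\frac{3}{2+2f}$.
\end{theorem}

\begin{proof}
Let $\eta_P$ be the state of the evidence, and consider
\[
\rho=\Av\left[P^{\otimes j}\otimes\eta_P\right]
\]
on registers $M^1,\dots,M^j,E$. The $j$ copies are only a device of the proof. Let
$M^a_i$ be the $i$th qubit of $M^a$. Let $Y_i$ consist of $E$ and of all qubits of
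$M^1$ except $M_i^1$.

The arbitration upholds $\rho_{M^1_iY_i}$ with certainty. Since
$I/2=(P_i+P_i^\perp)/2$ for every $P$, it upholds $(I/2)\otimes\rho_{Y_i}$ with
probability at most $(1+f)/2$. Monotonicity of the relative entropy gives
\[
1-H(M^1_i|Y_i)=D\big(\rho_{M^1_iY_i}\,\big\|\,(I/2)\otimes\rho_{Y_i}\big)\ge\log\frac{2}{1+f}.
\]
The state of $M^a_iY_i$ is the same for every $a$, so
$H(M^a_i|Y_i)\le\log(1+f)$ for all $a$ and $i$. By the chain rule and strong
subadditivity,
\begin{align*}
H(M^1\cdots M^j|E)&\le H(M^1|E)+\sum_{a=2}^j\sum_{i=1}^nH(M^a_i|Y_i)\\
&\le n+n(j-1)\log(1+f).
\end{align*}
On the other hand, $H(M^1\cdots M^j)=n\log(j+1)$ by \eqref{eq:sym}. So the mutual
information $I(M^1\cdots M^j:E)$ is at least the right side of \eqref{eq:length}.
By data processing, it is at most the Holevo information of the ensemble
$\{\eta_P\}$. This is at most $N$, because the classical data are independent of
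$P$ and, given them, only $N$ qubits remain. This proves \eqref{eq:length}.

For $j=\lfloor1/f\rfloor$ we have $j+1>1/f$ and $(1+f)^{j-1}\le e$, which gives
the first consequence. Taking $j=2$ gives the second.
\end{proof}

Thus the signature grows linearly with the message as soon as $f<1/2$.

\section{The proposed scheme}

The limits above suggest a design. By Theorem~\ref{thm:dilemma}, entanglement is
distributed before the message exists. By Theorem~\ref{thm:trojan}, the secret is
a measurement outcome. By Theorem~\ref{thm:forgery}, the signature only needs to
protect $k$ copies of the message.

\subsection{A public code for the signature}

Let $s$ be a security parameter and let $L=\lceil n\log(k+1)\rceil$. Fix an
isometry $J$ from $\cH_k$ into $L$ qubits. Let $t$ be the least odd integer with
$ts\ge L$, and put
\begin{equation}\label{eq:par}
N=s(t+4)<n\log(k+1)+6s,\qquad \delta=(t+3)^2\,2^{-s}.
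\end{equation}
Codes with the following property were constructed in \cite{Ber2024}. For
completeness, a short construction is given here from the algebraic manipulation
detection code of Cramer et al.\ \cite{Cra2008}.

\begin{lemma}\label{lem:code}
There is an isometry $C$ from $L$ qubits to $N$ qubits such that
$\|C^\dagger\sigma C\|^2\le\delta$ for every $N$-qubit Pauli operator
$\sigma\ne I$.
\end{lemma}

\begin{proof}
Let $q=2^s$ and identify blocks of $s$ bits with elements of $\mathbb{F}_q$. For
odd $d$ and $x\in\mathbb{F}_q^d$, define
\[
h(x,y)=y^{d+2}+\sum_{j=1}^dx_jy^j,\qquad
A_d\ket{x}=\frac1{\sqrt q}\sum_{y\in\mathbb{F}_q}\ket{x,y,h(x,y)}.
\]
Consider $A_d^\dagger X^uZ^vA_d$, where $u=(u_1,u_2,u_3)$ and $v=(v_1,v_2,v_3)$
are split according to the three registers.

Suppose $u\ne0$. The operator maps $\ket{x}$ to $\lambda_x\ket{x+u_1}$, where
$q|\lambda_x|$ is at most the number of roots $y$ of
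$h(x+u_1,y+u_2)-h(x,y)-u_3$. This polynomial has degree at most $d+1$ and is
nonzero. Indeed, its coefficient of $y^{d+1}$ is $u_2$, and for $u_2=0$ its
coefficients are the entries of $u_1$ and $u_3$. So the norm is at most $(d+1)/q$.

Suppose $u=0$ and $(v_2,v_3)\ne0$. The operator is diagonal, with entries
\[
\pm\frac1q\sum_y(-1)^{\mathrm{Tr}(by+ch(x,y))},\qquad (b,c)\ne0,
\]
where $\mathrm{Tr}$ is the trace from $\mathbb{F}_q$ to $\mathbb{F}_2$. For $c=0$
the sum vanishes. For $c\ne0$ we use Weil's bound \cite[Theorem 5.38]{Lid1997}: a
nontrivial additive character, summed over the values of a polynomial of degree
$D$ coprime to $q$, has modulus at most $(D-1)\sqrt q$. With $D=d+2$, the norm is
at most $(d+1)/\sqrt q$.

In the remaining case, $u=0$ and $v_2=v_3=0$, the operator equals $Z^{v_1}$.

Now pad the input to $ts$ qubits and set $C=A_{t+2}\mathsf{H}A_t$, where
$\mathsf{H}$ is a Hadamard gate on every qubit. If $\sigma\ne I$, then either
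$\|A_{t+2}^\dagger\sigma A_{t+2}\|\le(t+3)/\sqrt q$, or this operator is $Z^{v_1}$
with $v_1\ne0$. In the latter case $\mathsf{H}$ turns it into $X^{v_1}$, and
$\|A_t^\dagger X^{v_1}A_t\|\le(t+1)/q$.
\end{proof}

\subsection{The steps of the scheme}

The maps $J$ and $C$ are public. Apart from the authenticated board, no key is
shared in advance.

\medskip\noindent\textbf{Initializing phase:} Trent runs the following steps with
Alice for $w=nm$, and with Bob for $w=n\ell+N$.
\begin{description}
\item[Step $I1$.] Trent prepares $w+2s$ Bell states
$(\ket{00}+\ket{11})/\sqrt2$ and sends the second particles to the user, who
stores them and confirms this on the board.
\item[Step $I2$.] Trent then publishes a uniformly random Clifford operator $G$
on $w+2s$ qubits. He applies $G$, and the user applies its complex conjugate
$\bar G$. Both measure their last $2s$ qubits in the computational basis and
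publish the results. If these agree, they keep the other $w$ pairs. Otherwise
they start again.
\end{description}

\noindent\textbf{Signing phase:}
\begin{description}
\item[Step $S1$.] Once both users have passed Step $I2$, Alice teleports her $m$
copies to Trent and publishes the Bell-measurement outcomes.
\end{description}

\noindent\textbf{Verification phase:}
\begin{description}
\item[Step $V1$.] Trent completes the teleportation and measures
$\{\Pi_m,I-\Pi_m\}$. If Alice's post is missing or the second result occurs, he
names Alice and stops.
\item[Step $V2$.] Trent calls the first $\ell$ copies $M$. The other $k$ copies
lie in $\cH_k$, and he encodes them with $CJ$.
\item[Step $V3$.] Trent teleports $M$ to Bob and publishes the outcomes. He also
performs the Bell measurement that teleports the codeword, but keeps its outcome
$K\in\{0,1\}^{2N}$ secret. He announces ``delivered'' and retains only $K$.
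\item[Step $V4$.] Bob completes the teleportation of $M$. He keeps his other $N$
qubits as the signature $S$.
\end{description}

\noindent\textbf{Arbitration phase} (at most once for each signature):
\begin{description}
\item[Step $A1$.] Bob and Trent run Steps $I1$ and $I2$ afresh for $w=n\ell+N$.
Bob teleports $M$ and $S$ to Trent, publishing the outcomes, and Trent completes
this teleportation.
\item[Step $A2$.] Trent applies to $S$ the Pauli correction $\sigma_K$ that he
withheld in Step $V3$. He measures the projector
\[
W=(I\otimes CJ)\,\Pi_m\,(I\otimes CJ)^\dagger
\]
on $MS$, and upholds the claim if the state passes.
\end{description}

\section{Security analysis}

The adversary consists of Eve and any dishonest user. It is computationally
unbounded and may know a classical description of $P$. To cover Trojan horses, it
is told \emph{every setting of every device at the moment it is used, and every
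outcome except $K$}. By Theorem~\ref{thm:trojan}, this exception cannot be
dropped.

This model gives the adversary more than the attack of \cite{Cho2011} does. That
attack needs a party who receives a signal, applies a secret operation and sends
the signal on. Here Trent only emits particles, the users only receive them, and
no setting depends on a secret before Step $A2$.

Let $\nu$ bound the total number of runs of Steps $I1$ and $I2$, and put
$\gamma=\nu\,2^{2-s}$.

\begin{theorem}\label{thm:scheme}
The proposed scheme is a correct $(m,\ell)$-scheme. Against the adversary above,
each of the following fails with probability at most $\gamma$.
\begin{description}
\item[\textmd{(a)}] If Alice is honest, Trent does not name her. If Bob is also
honest, then on delivery he holds $P^{\otimes\ell}$.
\item[\textmd{(b)}] If Bob is honest and Trent announces ``delivered'', then Bob
holds the register $M$ of Step $V2$ unchanged, and an arbitration on his $M$ and
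$S$ upholds his claim.
\end{description}
Furthermore, the following holds.
\begin{description}
\item[\textmd{(c)}] Let Alice be honest, and let $\omega_M$ be the state of the
message register that reaches Trent in Step $A1$. Whatever is done to the
signature, the claim is upheld with probability at most
$\tr\Gamma_P\omega_M+\delta+\gamma$.
\end{description}
\end{theorem}

In (c), $\omega_M$ is normalized to the probability that Step $A2$ is reached. The
proof occupies the next three subsections. Below, $\ket{\Phi}$ is a product of
Bell states as in Step $I1$, and $\ket{\Phi_\sigma}=(I\otimes\sigma)\ket{\Phi}$ is
the Bell basis, labelled by Pauli operators up to phase.

\subsection{The shared Bell states}

Steps $I1$ and $I2$ form a purity test in the sense of \cite{Bar2002}. Consider one
run with an honest user. The stored state is independent of $G$, and
$G\otimes\bar G$ maps $\ket{\Phi_\sigma}$ to $\ket{\Phi_{\sigma'}}$ up to phase,
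where $\sigma'=\bar G\sigma\bar G^\dagger$. The event that the test passes while
the $w$ kept pairs are orthogonal to $\ket{\Phi}$ is diagonal in the Bell basis. It
requires $\sigma'$ to be nontrivial on the first $w$ qubits and to have only
factors $I$ and $Z$ on the last $2s$. This never happens for $\sigma=I$. For
$\sigma\ne I$, the operator $\sigma'$ is a uniformly random nontrivial Pauli
operator, so the event has probability
\[
\frac{(4^w-1)\,2^{2s}}{4^{w+2s}-1}\le2^{-2s}.
\]
By the gentle measurement lemma, projecting the kept pairs onto $\ket{\Phi}$
changes the unnormalized passing state by at most $2^{1-s}$ in trace norm.

Doing so in every run with an honest user changes the whole experiment by at most
$\gamma/2$. We may thus assume that honest users share perfect pairs with Trent,
at a cost of $\gamma/2$ in each probability and in $\tr\Gamma_P\omega_M$. Nothing
is assumed about the pairs of a dishonest user. Without disturbance the pairs are
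exactly perfect.

\subsection{Undeniability}

If Alice is honest, Trent receives $P^{\otimes m}$, which passes Step $V1$. If Bob
is honest, Steps $V3$ and $V4$ act as the identity on $M$. This proves (a).

Now let Alice do anything. If Step $V1$ is passed, Trent's state is supported on
$\cH_m$, although it may be entangled with Alice. After Step $V2$ it is therefore
supported on the range of $W$. For an honest Bob, Steps $V3$, $V4$ and $A1$,
followed by $\sigma_K$, act as the identity on $M$ and on the codeword. So the test
$W$ passes with certainty. This proves (b), and also correctness.

The deniable dilemma is now resolved. After the initializing phase no qubit
travels until an arbitration, so Eve has nothing to disturb. Whatever Alice sends
either makes Trent name her or gives Bob a pair that will be upheld. If Bob reports
a failure after ``delivered'', Trent can therefore attribute it to Bob.

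\subsection{Unforgeability}

Let Alice be honest. The codeword of Step $V2$ is the pure state
$\ket{c}=CJ\ket{P}^{\otimes k}$, which is uncorrelated with everything else. Let
$T$ be Trent's $N$ particles that are measured with it in Step $V3$. No other
operation touches these two registers, and $K$ is neither used nor leaked before
Step $A2$. We may therefore postpone this Bell measurement to the start of Step
$A2$. From then on the adversary has no further input, so revealing the setting
$\sigma_K$ is harmless.

Just before the postponed measurement, Trent holds
$\ket{c}\!\bra{c}\otimes\omega_{MTS}$ for some state $\omega_{MTS}$, which accounts
for everything the adversary has done. If $TS$ is in the state
$\ket{\Phi_\sigma}$, then the outcome $K$ and its correction leave in $S$ the
vector
\[
2^{-N}\sigma_K\,\sigma\,\sigma_K^\dagger\ket{c}=2^{-N}\chi_K(\sigma)\,\sigma\ket{c},
\]
up to a phase that depends only on $K$. Here $\chi_K(\sigma)=\pm1$ records whether
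$\sigma_K$ and $\sigma$ commute. The sum $4^{-N}\sum_K\chi_K(\sigma)\chi_K(\sigma')$
is 1 for $\sigma=\sigma'$ and 0 otherwise. Hence, summed over $K$, the state on
which $W$ is measured is
\[
\sum_\sigma\omega_\sigma\otimes\sigma\ket{c}\!\bra{c}\sigma^\dagger,\qquad
\omega_\sigma=\bra{\Phi_\sigma}\omega_{MTS}\ket{\Phi_\sigma}\ge0,\qquad
\sum_\sigma\omega_\sigma=\omega_M .
\]
The term $\sigma=I$ passes with probability
$\tr\Gamma_P\omega_I\le\tr\Gamma_P\omega_M$. Since $W\le I\otimes CC^\dagger$,
Lemma~\ref{lem:code} shows that each other term passes with probability at most
$\delta\tr\omega_\sigma$. The total is at most $\tr\Gamma_P\omega_M+\delta$. Adding
the error $\gamma$ from Section 5.1 proves (c) and completes the proof of
Theorem~\ref{thm:scheme}.\qed

\subsection{Optimality}

Theorems~\ref{thm:forgery}(a) and \ref{thm:scheme}(c) agree up to $\delta+\gamma$,
for every $P$ and every substituted state at once. As $s\to\infty$, the best
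possible probability of passing off $Q$ for $P$ is therefore exactly
$\prod_i\varphi_{\ell,k}(F_i)$. For one flipped qubit it is $1/\binom{m}{\ell}$.
With $\ell=m/2$ this is at most $(m+1)2^{-m}$, whereas $m/2$ swap tests on the same
copies give $2^{-m/2}$ even if the signature is left intact.

For $\ell=1$, the arbitration uses only $S$ and the uniformly random string $K$,
and Theorem~\ref{thm:length} applies with $f=1/m$. By \eqref{eq:par}, the shortest
signature with this forgery probability has a length $N_{\min}$ with
\[
n\log m-n\log(2e)\le N_{\min}<n\log m+6s,
\]
where $\log(2e)<2.45$.

Note that the proofs of Theorems~\ref{thm:forgery}(a) and \ref{thm:scheme} do not
use the dimension of the $\ket{P_i}$. Treating the message as a single system of
dimension $2^n$, with $L=nk$, gives an optimal scheme for entangled pure messages.
Signing entangled messages was also left open in \cite{Gao2011}.

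\section{Conclusions}

This study has extended the deniable dilemma and the Trojan-horse attack of Chong
et al.\ to general AQS schemes. It has determined the optimal forgery probability
exactly and, when Bob receives one copy, the optimal signature length to leading
order. The proposed scheme attains both and provably avoids the two problems.

The guarantees assume an honest arbitrator and noiseless local devices. They cover
one arbitration, on copies that Bob has not disturbed. Eve or a user can still
stall the distribution of Bell states, although this destroys no message and leads
to no verdict. The board proves that a delivery took place, but Trent does not rule
on claims by Alice about its content, the issue called false allegation in
\cite{Jac2026}. Tolerating noisy memories and closing the gap of $\log(2e)$
signature qubits per message qubit remain for future research.

\end{document}
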